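# The Preimage Trees and Cycles of Baker's Maps Implemented on a Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $e$-bit fixed-point arithmetic, the generalized baker's map becomes a functional graph on $4^e$ nodes. For general strip widths $p_1,\dots,p_k$, earlier work determined one-step statistics of this graph. This paper treats any number of steps. For all widths, the number of nodes reachable after $t$ iterations is $(\sum_n p_n^2)^t4^e+O(2^e)$, uniformly in $t$. The limit distribution of the whole depth-$t$ preimage tree is found for all binary widths and almost all real widths, whereas for some other widths even the two-step in-degree distribution has no limit. At most $2^{e+1}+O(1)$ nodes lie on cycles, and this order is attained. The main result is that typical widths behave worse: for $k\ge3$, outside a very small set of widths, $O(e)$ iterations drive all states into a set of size $O(2^e e^{-1/3}\ln^2 e)$. Hence the same bound holds for the length of every trajectory.

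## I. Introduction

Chaotic maps are common ingredients of ciphers and pseudorandom number generators, and baker's map is one of the earliest examples [1]. Let $k\ge2$, let $p=(p_1,\dots,p_k)$ be positive widths with sum one, and put $F_n=p_1+\dots+p_{n-1}$. The generalized baker's map is the bijection of $[0,1)^2$ given by

$$\mathrm B(x,y)=\big((x-F_n)/p_n,\ p_ny+F_n\big),\qquad x\in[F_n,F_{n+1}).$$

Rounding destroys its invertibility, which has been used to break a cipher [2]. Such degradation can be studied through the functional graph of the implemented map [3].

The closest earlier work is that of Li and Tan [4]. For general widths, they bounded the in-degree independently of the precision $e$ and found its limit distribution. They also determined the entire graph of a higher-dimensional map with equal binary strips. Their later paper [5] studies in-degrees and short periods of a tent map. For general widths, these results leave open how many states survive repeated iteration, what the trees look like, and how many states are periodic.

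Similar questions arise in the theory of discretized dynamical systems [6]. For non-resonant linear maps, Vladimirov [7] proved that the rounding errors are independent and that the normalized preimage counts form a martingale. Guihéneuf [8] proved a statement announced by Flockermann and Lanford: for a generic smooth expanding circle map, the proportion of periodic grid points tends to zero. That theorem gives no rate, and its proof rests on the independence of different inverse branches. For baker's map this independence always fails, because the widths sum to one and branches whose itineraries are permutations of each other have equal slopes.

This paper obtains the following results.

- The size of every iterated image is determined up to an error of optimal order (Proposition 1).
- The limit law of [4] is extended from in-degrees to preimage trees of every depth, under an arithmetic hypothesis that cannot be omitted (Proposition 2).
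- The number of cyclic nodes is $O(2^e)$ for all widths, which is sharp (Proposition 3).
- For $k\ge3$ and typical widths, it is $O(2^ee^{-1/3}\ln^2e)$ (Proposition 4). The proof gives the conclusion of [8], with a rate, for a family that [8] does not cover.

Section II contains the first three results. Section III proves the fourth, and Section IV states what remains open.

## II. The graph structure of the generalized baker's map with given widths

Put $N=2^e$, $\mathbb Z_N=\{0,\dots,N-1\}$ and $E_n=NF_n$. Define

$$f_n(y)=p_ny+E_n,\qquad g_n=\lfloor f_n\rfloor,\qquad h_n=\lceil f_n\rceil .$$

As in [4], quantization is by the floor function. For $X$ in the $n$-th strip $[E_n,E_{n+1})$, the implemented map is

$$\mathrm B_e(X,Y)=\big(T(X),\,g_n(Y)\big),\qquad T(X)=\lfloor (X-E_n)/p_n\rfloor .$$

Its functional graph $\mathbb F_e$ links each node of $\mathbb Z_N^2$ to its image.

For a word $w=n_1\cdots n_t$ over $\{1,\dots,k\}$, let $f_w=f_{n_t}\circ\dots\circ f_{n_1}$, and define $g_w$ and $h_w$ likewise. A point $X$ has *itinerary* $w$ if $T^{j-1}(X)$ lies in strip $n_j$ for $j=1,\dots,t$. An *inner point* of an integer interval is a point other than its endpoints. Table I lists the remaining notation. The letter $e$ always denotes the precision.

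**Table I. Nomenclature**

| Symbol | Definition |
|---|---|
| $p_w$, $\bar w$ | The product $p_{n_1}\cdots p_{n_t}$, and the reversal of $w$ |
| $I_w$ | The set of points of $\mathbb Z_N$ with itinerary $w$ |
| $J_w$ | The set $g_w(\mathbb Z_N)$ |
| $R_t$ | The cardinality of $\mathrm B_e^t(\mathbb Z_N^2)$ |
| $\Gamma$ | The constant $1/(1-\max_np_n)$ |
| $\{x\}$, $\Vert x\Vert$ | The fractional part of $x$, and its distance to $\mathbb Z$ |
| $\mathbb T$ | The circle $\mathbb R/\mathbb Z$ |

Rounding errors do not accumulate along the contractions $f_n$. Therefore the following estimates hold for words of any length.

**Property 1.** *For every word $w$ of length $t$:*

1. *$T^t$ is injective on $I_w$, and $\big||I_w|-Np_w\big|<\Gamma$.*
2. *$J_w$ is an integer interval, and $Np_w-\Gamma<|J_w|<Np_w+\Gamma+1$.*
3. *An inner point of $J_w$ lies in no other $J_{w'}$ with $|w'|=t$.*

*Proof.* Since $1+p_n\Gamma\le\Gamma$, induction on $t$ gives

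$$0\le h_w-f_w<\Gamma,\qquad 0\le f_w-g_w<\Gamma. \tag{1}$$

For integers $0\le a\le b\le N$, the points of strip $n$ that $T$ maps into $[a,b)$ are exactly the integers of

$$[h_n(a),\,h_n(b)). \tag{2}$$

So $I_w$ consists of the integers of $[h_{\bar w}(0),h_{\bar w}(N))$, and (1) gives its size. As $1/p_n>1$, the map $T$ is strictly increasing on each strip. This proves part 1.

The map $g_w$ is non-decreasing with increments at most one. Hence $J_w$ runs from $g_w(0)$ to $g_w(N-1)$, and part 2 follows from (1).

For part 3, consider the last position where $w$ and $w'$ differ, with letters $n<n'$, say. One has $g_n(Y)\le\lfloor E_{n+1}\rfloor\le g_{n'}(Y')$ for all $Y,Y'\in\mathbb Z_N$. The later maps are the same for both words and are monotone, so $\max J_w\le\min J_{w'}$. ∎

**Proposition 1.** *For all widths and all $e,t\ge1$,*

$$\Big|R_t-\Big(\sum_{n=1}^kp_n^2\Big)^t4^e\Big|\le2(\Gamma+1)\,2^e .$$

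*Proof.* One has

$$\mathrm B_e^t(\mathbb Z_N^2)=\bigcup_{|w|=t}T^t(I_w)\times J_w. \tag{3}$$

By Property 1,

$$\sum_w|I_w|(|J_w|-2)\le R_t\le\sum_w|I_w||J_w| .$$

Since $\sum_w|I_w|=N$, the number $R_t$ differs from $N\sum_w|I_w|p_w$ by at most $(\Gamma+2)N$. Since $\sum_wp_w=1$, the latter quantity differs from $N^2\sum_wp_w^2$ by at most $\Gamma N$. Finally, $\sum_wp_w^2=(\sum_np_n^2)^t$. ∎

Thus states are lost at the exponential rate $-\ln\sum_np_n^2$, the Rényi entropy of order two, until $O(2^e)$ of them remain.

The *depth-$t$ preimage tree* of a node has its $j$-step preimages as level $j$, for $0\le j\le t$, each joined to its image in level $j-1$. The size of level $t$ is the *$t$-step in-degree*. Nearly all such trees of height $t$ have the following form.

**Definition 1.** For a word $v=v_1\cdots v_t$ and $\gamma\in[0,1)^t$, put $\Delta_0=1$ and $\Delta_j=\lceil\Delta_{j-1}/p_{v_j}-\gamma_j\rceil$. Level $j$ of the tree $\mathcal T(v,\gamma)$ is $\{0,\dots,\Delta_j-1\}$, and its element $i$ is joined to element $\lfloor p_{v_j}(i+\gamma_j)\rfloor$ of level $j-1$.

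**Property 2.** *Let $|w|=t$, $v=\bar w$ and $X\in T^t(I_w)$, and let $Y$ be an inner point of $J_w$. Define integers $A_j$ and numbers $\gamma_j\in[0,1)$ by*

$$A_0=Y,\qquad A_j=(A_{j-1}-E_{v_j})/p_{v_j}+\gamma_j. \tag{4}$$

*Then the depth-$t$ preimage tree of $(X,Y)$ is isomorphic to $\mathcal T(v,\gamma)$.*

*Proof.* Let $w'$ be the suffix of $w$ of length $j$. Then $X\in T^j(I_{w'})$, and $Y$ is an inner point of $J_{w'}\supseteq J_w$. By Property 1, all $j$-step preimages have itinerary $w'$ and share one first coordinate.

Their second coordinates are the integer solutions of $g_{w'}(Y')=Y$, all of which lie in $\mathbb Z_N$ because $Y$ is inner. From (4),

$$g_{v_j}(A_j+i)=A_{j-1}+\lfloor p_{v_j}(i+\gamma_j)\rfloor .$$

By induction on $j$, the solutions are $A_j+i$ with $0\le i<\Delta_j$, and the edges are those of Definition 1. ∎

For a rooted tree $\mathcal S$, let $\pi_v(\mathcal S)$ be the volume of the set of $\gamma$ with $\mathcal T(v,\gamma)\cong\mathcal S$. This set is a finite union of boxes.

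**Proposition 2.** *Assume one of the following:*

- *(a) $p_n=a_n/b_n$, with $\gcd(a_m,b_n)=1$ for all $m,n$;*
- *(b) $p_1,\dots,p_{k-1}$ are algebraically independent.*

*Let $\mathcal S$ have height $t\ge1$. As $e\to\infty$, the proportion of nodes of $\mathbb F_e$ whose depth-$t$ preimage tree is isomorphic to $\mathcal S$ tends to*

$$\sum_{|v|=t}p_v^2\,\pi_v(\mathcal S).$$

*In case (a), the error is $O\big((\Gamma+\max_na_n^t)2^{-e}\big)$ with an absolute constant.*

*Proof.* Property 2 covers all but at most $2N$ nodes of the set (3). So the required count is $\sum_w|I_w|\,m_w+O(N)$, where $m_w$ counts the inner points of $J_w$ that produce $\mathcal S$. Write $v=\bar w$. Summing as in Proposition 1, it suffices to show that $m_w-Np_w\pi_v(\mathcal S)$ is $O(\Gamma+\max_na_n^t)$ in case (a) and $o(N)$ in case (b).

- *Case (a).* Put $a_v=a_{v_1}\cdots a_{v_t}$. The tree depends only on the vector $(\lfloor a_{v_j}\gamma_j\rfloor)_{j\le t}$, which has $a_v$ possible values and has period $a_v$ in $Y$. Any shift of $Y$ not divisible by $a_v$ has the form $a_{v_1}\cdots a_{v_{j-1}}u$ with $a_{v_j}\nmid u$. It adds $b_{v_1}\cdots b_{v_{j-1}}u$ to $A_{j-1}$. So it changes $\gamma_j$ by $-b_{v_1}\cdots b_{v_j}u/a_{v_j}$ modulo one, which by coprimality changes $\lfloor a_{v_j}\gamma_j\rfloor$. Hence each vector occurs exactly once per period, and the estimate follows from Property 1.

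- *Case (b).* This follows the equidistribution argument of [7]. Iterating (4) gives
 $$\gamma_j=\Big\{-\zeta_j-\sum_{i<j}\frac{\gamma_i}{p_{v_{i+1}}\cdots p_{v_j}}\Big\},\qquad \zeta_j=\frac{Y}{p_{v_1}\cdots p_{v_j}}+c_j,$$
 where $c_j$ does not depend on $Y$. The map $\zeta\mapsto\gamma$ on $\mathbb T^t$ is piecewise affine, preserves volume and does not depend on $e$. The numbers $1/(p_{v_1}\cdots p_{v_j})$, $0\le j\le t$, are rationally independent, since multiplying by $p_v$ turns them into polynomials of distinct degrees. By Weyl's theorem, $\zeta$ equidistributes as $Y$ runs through a long interval, uniformly in the starting point. ∎

Condition (a) holds whenever all denominators are powers of one prime, so it covers all widths that can be stored in binary. For $t=1$ no hypothesis is needed, because the two arguments apply to each rational or irrational $p_n$ separately. This recovers the limit law of [4].

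For the example $p=(\frac25,\frac15,\frac25)$ of [4], the two-step in-degrees $5,7,8,10,12,13,15,25$ have limit proportions $32,16,16,4,4,4,4,1$ divided by $625$, respectively.

For $t=2$ the hypothesis cannot be omitted. Take $p=(\frac23,\frac3{10},\frac1{30})$ and consider two-step in-degree $7$. The words $v=11$ and $21$ give $\Delta_2\le6$, while $22$ and all words containing $3$ give $\Delta_2\ge10$. For $v=12$, odd $Y$ gives $\Delta_2\le4$, and even $Y$ gives

$$\Delta_2=\big\lceil 20/3-\{2^{e+1}/9\}\big\rceil .$$

So the proportion tends to $0$ along $e\equiv2,3\pmod6$, and to $\frac12p_v^2=\frac1{50}$ along the other residues.

The cycles of $\mathbb F_e$ are governed by the one-dimensional map $T$. Let $\operatorname{Per}$ denote the number of cyclic points of a map.

**Proposition 3.** *Every cycle of $\mathrm B_e$ has the same length as its projection to a cycle of $T$. Each cycle of $T$ of length at least two lifts to one or two cycles. Moreover,*

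$$\operatorname{Per}(T)\le\operatorname{Per}(\mathrm B_e)\le2\operatorname{Per}(T)+\Gamma^2\le2^{e+1}+\Gamma^2 .$$

*Proof.* Let $X$ be cyclic, with itinerary $w$ over one least period. The return map $g_w$ is a non-decreasing self-map of $\mathbb Z_N$. So it has a fixed point, and all its periodic points are fixed. This proves the first claim and the lower bound.

Let two fixed points differ by $d>0$. No $g_n$ increases distances between integers, so every step along $w$ preserves $d$. Hence $d<p_nd+1$, that is, $d<1/(1-p_n)$ for every letter $n$ of $w$. There are two cases.

- Some letter has $p_n\le\frac12$. Then $d=1$, so there are at most two fixed points.
- All letters equal the unique $n$ with $p_n>\frac12$. As $T$ is increasing on that strip, $T(X)=X$, which means $E_n\le(1-p_n)X<E_n+p_n$. There are fewer than $\Gamma$ such $X$, and each carries fewer than $\Gamma+1$ fixed points.

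Summing over $X$ gives the upper bound. ∎

If $k$ is odd and $p_n\equiv1/k$, then $T(X)=kX\bmod N$ is a permutation, so $\operatorname{Per}(\mathrm B_e)\ge2^e$. Thus the order $2^e$ is optimal in both Propositions 1 and 3.

## III. The functional graph of the generalized baker's map with typical widths

Throughout this section, $k\ge3$ and $\min_np_n\ge\rho>0$. Implied constants depend only on $k$ and $\rho$. Cyclic points are bounded through the image of an iterate of $T$, as in [8] and, for polynomials over finite fields, in [9].

By (2), a point $Y$ has a $T$-preimage in strip $n$ exactly when $\{-f_n(Y)\}<p_n$, and that preimage is $h_n(Y)$. This rule can be written in terms of phases.

**Definition 2.** Given a phase $u_w\in\mathbb T$ for each non-empty word $w$, put $r_\emptyset=0$ and

$$\varepsilon_{wn}=\{-u_{wn}-f_{wn}(0)-p_nr_w\},\qquad r_{wn}=p_nr_w+\varepsilon_{wn}. \tag{5}$$

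The tree $\mathcal A(u)$ contains the empty word, and it contains $wn$ exactly when it contains $w$ and $\varepsilon_{wn}<p_n$. Let $Z_s$ be its number of words of length $s$.

For the *true phases* $u_w=p_wY$, induction gives $r_w=h_w(Y)-f_w(Y)$ and $\varepsilon_{wn}=\{-f_n(h_w(Y))\}$. So $Z_s=|T^{-s}(Y)|$.

Fix an integer $M\ge2$ and put

$$t_0=\lceil M\ln^2M\rceil,\qquad D=kt_0M .$$

Call a non-empty prefix-closed set of words a *small tree* if it has at most $M$ words of each length and none of length $t_0$. A point whose tree is small lies outside $T^{t_0}(\mathbb Z_N)$.

### A. The preimage tree with random phases

The random model keeps every relation among the $p_w$ that holds identically in $p$. Let $x_1,\dots,x_{k-1}$ be indeterminates, let $x_k=1-x_1-\dots-x_{k-1}$, and put $x_w=x_{n_1}\cdots x_{n_t}$.

Attach an independent uniform variable in $\mathbb T$ to each non-constant monomial in $x_1,\dots,x_{k-1}$. Extend this assignment additively to a map $\Lambda:\mathbb Z[x_1,\dots,x_{k-1}]\to\mathbb T$ with $\Lambda(1)=0$. The *random phases* are $u_w=\Lambda(x_w)$. Let $\mathcal F_s$ be generated by the variables of degree at most $s$. It determines the tree up to level $s$.

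The *type* of a word is its vector $\alpha\in\mathbb Z^k$ of letter counts. Let $z_s(\alpha)$ count the words of $\mathcal A(u)$ of length $s$ and type $\alpha$. With unit vectors $\mathbf e_n$, define

$$(\mathcal Lz)(\alpha)=\sum_np_n\,z(\alpha-\mathbf e_n).$$

Words of one type share a phase, so $\mathcal A(u)$ is not a Galton–Watson tree. The following weaker independence will be enough.

**Property 3.** *Given $\mathcal F_s$, the coordinates of $z_{s+1}-\mathcal Lz_s$ have mean zero and are pairwise independent. In particular, $Z_s$ is a martingale with $Z_0=1$.*

*Proof.* For a word $w$ of length $s+1$ and type $\alpha$, the top-degree part of $x_w$ is

$$\hat x_\alpha=x_1^{\alpha_1}\cdots x_{k-1}^{\alpha_{k-1}}(-x_1-\dots-x_{k-1})^{\alpha_k}.$$

By (5), modulo one $\varepsilon_w$ equals $-\Lambda(\hat x_\alpha)$ plus an $\mathcal F_s$-measurable term. The variable $\Lambda(\hat x_\alpha)$ is uniform and independent of $\mathcal F_s$. So $\varepsilon_w$ is conditionally uniform, which gives the mean. Also, given $\mathcal F_s$, the count $z_{s+1}(\alpha)$ is a function of $\Lambda(\hat x_\alpha)$ alone.

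Because $k\ge3$, the $k$ linear factors above are pairwise non-proportional. By unique factorization, $\hat x_\alpha$ and $\hat x_{\alpha'}$ are linearly independent when $\alpha\ne\alpha'$. Hence all non-trivial Fourier coefficients of $(\Lambda(\hat x_\alpha),\Lambda(\hat x_{\alpha'}))$ vanish, and this pair is uniform on $\mathbb T^2$. ∎

The operator $\mathcal L$ spreads the population over many types, but the counts must remain integers. This forces $Z_s$ to fluctuate, and so to reach zero. The next proof measures this effect with a Green's-function second moment, a device familiar from linear particle systems [10].

**Property 4.** *With random phases, $\mathcal A(u)$ is small with probability $1-O(1/M)$.*

*Proof.* Write $|\cdot|_2$ for the $\ell^2$ norm. Put $q_j=|\mathcal L^j\delta_0|_2^2$, where $\delta_0$ is the unit mass at $0$. By Parseval's identity,

$$q_j=\int_{\mathbb T^k}\Big(1-4\sum_{m<n}p_mp_n\sin^2\pi(\theta_m-\theta_n)\Big)^j d\theta .$$

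The bracket is non-negative and at most $\exp\big(-16\rho^2(\|\theta_1-\theta_3\|^2+\|\theta_2-\theta_3\|^2)\big)$. So $q_j\le\pi/(16\rho^2j)$ for $j\ge1$. With $\ell=\lceil M/\rho^2\rceil$, one gets

$$q_\ell\le\frac1{4M},\qquad G:=\sum_{j=0}^{\ell-1}q_j=O(\ln M).$$

The triangle inequality gives $|\mathcal L^jz_s|_2^2\le q_jZ_s^2$. Therefore

$$\Phi_s=\sum_{j=0}^{\ell-1}\big(q_jZ_s^2-|\mathcal L^jz_s|_2^2\big)$$

satisfies $0\le\Phi_s\le GZ_s^2$.

Let $V_s=\sum_\alpha\operatorname{Var}(z_{s+1}(\alpha)\mid\mathcal F_s)$. By Property 3 and the translation invariance of $\mathcal L$,

$$\mathbb E[Z_{s+1}^2\mid\mathcal F_s]=Z_s^2+V_s,\qquad \mathbb E\big[|\mathcal L^jz_{s+1}|_2^2\mid\mathcal F_s\big]=|\mathcal L^{j+1}z_s|_2^2+q_jV_s .$$

The terms in $V_s$ cancel and the rest telescopes:

$$\mathbb E[\Phi_{s+1}\mid\mathcal F_s]-\Phi_s=|z_s|_2^2-|\mathcal L^\ell z_s|_2^2\ \ge\ Z_s-q_\ell Z_s^2. \tag{6}$$

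The inequality uses that $z_s$ is integer-valued. The right side is at least $Z_s/2$ whenever $Z_s\le2M$.

Fix a real $K\in[1,M]$ and put $s_1=0$. Let $\tau_i$ be the first $s\ge s_i$ with $Z_s=0$ or $Z_s>2K$. Let $s_{i+1}$ be the first $s\ge\tau_i$ with $1\le Z_s\le K$.

For $s_i\le s\le\tau_i$ one has $Z_s\le2kK$, and hence $\Phi_s\le2kKGZ_s$. Optional stopping in (6), at bounded times followed by monotone convergence, gives on $\{s_i<\infty\}$

$$\mathbb E\Big[\sum_{s_i\le s<\tau_i}Z_s\ \Big|\ \mathcal F_{s_i}\Big]\le4kKG\,Z_{s_i}.$$

By the maximal inequality, $\Pr(s_{i+1}<\infty\mid\mathcal F_{s_i})\le Z_{s_i}/(2K)$. Since $Z_{s_{i+1}}\le K$, it follows that $\mathbb E[Z_{s_i};\,s_i<\infty]\le2^{1-i}$. Every time with $1\le Z_s\le K$ lies in some $[s_i,\tau_i)$. Summing over $i$,

$$\mathbb E\sum_sZ_s\,\mathbf 1[Z_s\le K]\le8kKG .$$

So the expected number of times with $K/2<Z_s\le K$ is at most $16kG$. Taking $K=M,M/2,M/4,\dots$ shows that the expected number of times with $1\le Z_s\le M$ is $O(\ln^2M)$.

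If the tree is not small, then either this number exceeds $t_0$ or some $Z_s$ exceeds $M$. By Markov's inequality and the maximal inequality, both events have probability $O(1/M)$. ∎

### B. Relation between the trees with random and true phases

For a small tree $\mathcal A$, let $W(\mathcal A)=\{wn: w\in\mathcal A,\ 1\le n\le k\}$. This set has at most $D$ words, each of length at most $t_0$. The event $\mathcal A(u)=\mathcal A$ depends only on the phases indexed by $W(\mathcal A)$. Breadth-first search encodes small trees by a prefix-free binary code with lengths at most $D$, so there are at most $2^D$ of them.

Put $H=D^3$. Let $\mathcal Q$ consist of all non-constant polynomials $\sum_{w\in W(\mathcal A)}m_wx_w$, with $\mathcal A$ small and integers $|m_w|\le H$. This family does not depend on $p$, and its size is at most

$$\Theta=2^D(2H+1)^D .$$

**Property 5.** *If $\|Q(p)\|\ge\eta>0$ for all $Q\in\mathcal Q$, then*

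$$\frac{|T^{t_0}(\mathbb Z_N)|}{N}\le O\Big(\frac1M\Big)+\frac{\Theta}{N\eta}.$$

*Proof.* Put $\delta=1/D$. Fix a small tree $\mathcal A$ and write $W=W(\mathcal A)$. Let $\mu$ be the law on $\mathbb T^W$ of the true phases for uniform $Y\in\mathbb Z_N$, and let $\nu$ be the law of the random phases. Let $S_{\mathcal A}$ be the set of phases producing $\mathcal A$. Let $S'_{\mathcal A}$ be its subset where every $\varepsilon_{wn}$, $wn\in W$, is farther than $4\delta$ from $0$, $p_n$ and $1$.

In the random model each $\varepsilon_{wn}$ is conditionally uniform and $\mathbb EZ_s=1$. So the extra requirement costs probability at most $16\delta kt_0=16/M$ in total. By Property 4,

$$\sum_{\mathcal A}\nu(S'_{\mathcal A})\ge1-O(1/M). \tag{7}$$

Take $u\in S'_{\mathcal A}$ and add a real $\xi_w$ with $|\xi_w|\le2\delta$ to each phase, with $\xi_\emptyset=0$. Induction in (5) shows that $\varepsilon_{wn}$ changes by $p_n\xi_w-\xi_{wn}$ and $r_{wn}$ changes by $-\xi_{wn}$. Indeed, the first change is at most $4\delta$ in size, so none of the values $0,p_n,1$ is crossed. Hence $S_{\mathcal A}$ contains the $2\delta$-neighborhood of $S'_{\mathcal A}$ in the maximum norm.

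Let $\mathcal K$ be the product probability measure on $\mathbb T^W$ whose factors have density proportional to $\cos^{2H}\pi x$. One has $\int_{\mathbb T}\cos^{2H}\pi x\,dx\ge1/(2H+1)$, and $\cos y\le\exp(-y^2/2)$ on $[0,\pi/2]$. So the mass of $\mathcal K$ outside $[-\delta,\delta]^W$ is at most

$$\kappa=D(2H+1)\exp(-\pi^2D).$$

Consider a frequency $(m_w)$ with all $|m_w|\le H$, and put $Q=\sum m_wx_w$. There are two cases.

- $Q$ is constant. Then it is an integer, and the Fourier coefficients of $\mu$ and $\nu$ both equal one.
- $Q\in\mathcal Q$. Then the coefficient of $\nu$ vanishes. That of $\mu$ is an averaged geometric sum, of modulus at most $1/(2N\|Q(p)\|)$.

The density of $\mathcal K$ has degree $H$ in each variable. So the densities of $\mu*\mathcal K$ and $\nu*\mathcal K$ differ everywhere by at most $\beta=(2H+1)^D/(N\eta)$. With $U$ the $\delta$-neighborhood of $S'_{\mathcal A}$, one obtains

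$$\nu(S'_{\mathcal A})\le(\nu*\mathcal K)(U)+\kappa\le(\mu*\mathcal K)(U)+\beta+\kappa\le\mu(S_{\mathcal A})+\beta+2\kappa .$$

Sum over the small trees, and use (7) together with $2^{D+1}\kappa=O(1/M)$. The tree of $Y$ is then small with probability at least $1-O(1/M)-\Theta/(N\eta)$. ∎

### C. The number of surviving nodes

It remains to show that most widths satisfy the hypothesis of Property 5. Identify $p$ with $(p_1,\dots,p_{k-1})$. On a cube $[0,1)^d$, let $\omega$ denote either Lebesgue measure or the uniform probability measure on vectors with $e$-bit coordinates. The following is a standard Cartan-type estimate, proved here for both measures.

**Property 6.** *If $Q$ is a non-zero integer polynomial of degree at most $t$, and $1/N\le\lambda\le1$, then $\omega(|Q|<\lambda^t)\le3t\lambda$.*

*Proof.* Use induction on the number $d$ of variables. For $d=0$, one has $|Q|\ge1$. Otherwise, let $Q_0x_d^j$ be the leading term in $x_d$. By induction, $|Q_0|\ge\lambda^{t-j}$ outside a set of measure $3(t-j)\lambda$. Fix the first $d-1$ variables outside that set. Then $|Q|<\lambda^t$ forces $x_d$ to lie within $\lambda$ of one of $j$ complex roots. This has measure at most $j(2\lambda+1/N)\le3j\lambda$. ∎

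**Proposition 4.** *Let $k\ge3$ and $0<\rho<1/k$. There are constants $C$ and $e_0$, depending only on $k$ and $\rho$, with the following property. For each $e\ge e_0$ there is a set $\mathcal E_e$, with $\omega(\mathcal E_e)\le2^{-e^{2/3}/3}$ for both choices of $\omega$, such that*

$$R_t\le C\,\frac{2^e\ln^2e}{e^{1/3}}\qquad\text{for all }t\ge2e/\rho, \tag{8}$$

*whenever $\min_np_n\ge\rho$ and $p\notin\mathcal E_e$.*

*Proof.* Take $M=\lfloor e^{1/3}/\ln^2e\rfloor$. For large $e$,

$$t_0\le e^{1/3},\qquad D\le ke^{2/3}/\ln^2e,\qquad \ln\Theta=O(e^{2/3}/\ln e).$$

Let $\mathcal E_e$ consist of the width vectors with $\|Q(p)\|<N^{-1/2}$ for some $Q\in\mathcal Q$. Put $\lambda=N^{-1/(2t_0)}\le2^{-e^{2/3}/2}$. Since $|Q(p)|\le DH$, each such vector satisfies $|Q(p)-j|<\lambda^{t_0}$ for some integer $|j|\le DH$. By Property 6, for large $e$,

$$\omega(\mathcal E_e)\le\Theta\,(2DH+1)\,3t_0\lambda\le2^{-e^{2/3}/3}.$$

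Outside $\mathcal E_e$, Property 5 with $\eta=N^{-1/2}$ gives $|T^{t_0}(\mathbb Z_N)|=O(N/M)$.

Put $t_1=\lceil e/\rho\rceil$. Words of length $t_1$ have $p_w\le(1-\rho)^{t_1}\le1/N$. By Property 1, $\mathrm B_e^{t_1}$ therefore maps each column $\{X\}\times\mathbb Z_N$ to at most $\Gamma+2$ nodes. Hence

$$R_{t_0+t_1}\le(\Gamma+2)\,|T^{t_0}(\mathbb Z_N)|. \tag{9}$$

Now (8) follows, because $\Gamma\le1/\rho$, $t_0+t_1\le2e/\rho$, and $R_t$ is non-increasing. ∎

**Corollary 1.** *Let $k\ge3$. For Lebesgue-almost every $p$, the number of cyclic nodes of $\mathbb F_e$ and the number of distinct nodes on any trajectory are $O(2^ee^{-1/3}\ln^2e)$ as $e\to\infty$. Both are $o(2^e)$ whenever $p_1,\dots,p_{k-1}$ are algebraically independent.*

*Proof.* Both numbers are at most $t+R_t$ for every $t$. The measures of the sets $\mathcal E_e$ are summable. So the first claim follows from the Borel–Cantelli lemma, applied for each rational $\rho$.

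For the second claim, fix $M$. Algebraic independence provides an $\eta>0$ that does not depend on $e$. By Property 5 and (9), $\limsup_eR_{t_0+t_1}/N=O(1/M)$. Let $M\to\infty$. ∎

Neither restriction in Proposition 4 can be dropped. Equal widths with odd $k$ violate (8), so some widths must be excluded.

For $k=2$, take $p_1=a/N$ with $a$ odd. A point $Y$ has a $T$-preimage when $\{-p_1Y\}<p_1$ or $\{p_1Y\}<1-p_1$. Both conditions fail only for $Y=N-1$. So $T$ identifies just one pair of points, and $R_t\ge N-t$. Thus (8) fails for half of the $e$-bit widths. The same complementarity of two slopes underlies the permutation constructed in [5].

## IV. Conclusion

This paper extended the analysis of the quantized generalized baker's map from one step to arbitrarily many. For all widths, the reachable set shrinks at the rate of the order-two Rényi entropy, and only $O(2^e)$ of the $4^e$ states are periodic. With three or more strips and typical widths, the periodic set is smaller by a further factor of order at least $e^{1/3}/\ln^2e$.

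Propositions 1 and 3 give explicit bounds at every precision, while Proposition 4 is asymptotic and its exponent is not claimed to be optimal. Treating $T$ as a random mapping, in the spirit of [6], would suggest about $2^{e/2}$ cyclic nodes. That prediction is not proved here, and the typical number of cyclic nodes for two strips also remains open.
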